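# A Short Proof of the Characterization of Truthful Multi-Armed Bandit Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a pay-per-click auction that runs over many rounds, payments can depend only on the clicks of ads that were shown. Babaioff, Sharma and Slivkins proved that a non-degenerate deterministic allocation rule has normalized truthful payments of this kind exactly when it is pointwise monotone and weakly separated. We give a short proof of their theorem for any number of agents. One identity, which isolates a single round, yields both necessary conditions. Sufficiency follows by charging each click at its critical bid. We also give short proofs of the two accompanying results: the characterization by exploration separation, and the lower bounds on regret.

## 1 Introduction

A search engine that sells clicks has to learn which ads attract them, and it learns about an ad only by showing it. Which ad is shown depends on the bids, so an advertiser can affect what the engine learns. Multi-armed bandit (MAB) mechanisms model this interaction. Each of $k$ agents bids once, one agent is shown in each of $T$ rounds, and payments are collected at the end.

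Truthfulness dictates an agent's payment in terms of the clicks she would have received at every lower bid [1, 7]. Those clicks may never have been observed. Babaioff, Sharma and Slivkins [4] determined for which allocation rules the payments can nevertheless be computed. This paper gives a simpler proof of their answer.

### 1.1 Our contributions

**Characterization.** Informally, a rule is *pointwise monotone* if a higher bid never costs an agent a round. It is *weakly separated* if an agent cannot, by bidding higher, alter a round whose click affects her own later allocation. Section 2 has the formal definitions. The main theorem of [4] is the following.

**Theorem 1.1.** *A non-degenerate deterministic allocation rule is part of a normalized truthful mechanism if and only if it is pointwise monotone and weakly separated.*

The proof in [4] has three parts. The first establishes pointwise monotonicity. The second takes a minimal counterexample to weak separation, and uses minimality to stop the effects of different rounds from cancelling in the payment. The third simulates the rule at lower bids, along an adaptively defined sequence of click realizations that requires its own inductions.

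We replace these with two observations.

- Weak separation says exactly that the run at an agent's bid reveals her allocation at every lower bid. This can be checked one bit at a time, and the one-bit statement is the contrapositive of the definition. No simulation has to be constructed.
- The measure of the set of lower bids that win a given round is a difference of two utilities, which the mechanism must know. This identity involves the allocation of only one round, so there is no cancellation to control and no minimal counterexample.

The whole proof is in Sections 3.1–3.3. Its only other ingredient is the standard payment identity, whose short proof we include.

**Exploration separation and regret.** Two further results of [4] turn Theorem 1.1 into bounds on welfare. The first strengthens weak separation to *exploration separation* for scale-free rules with independence of irrelevant alternatives (IIA). Its proof occupies Appendix A of [4], and we replace it with a short induction. The second consists of two regret bounds for exploration-separated rules, which we derive from a single inequality. Neither result is used in proving Theorem 1.1.

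### 1.2 Additional related work

The closest arguments are in [4] itself. Its monotonicity proof erases future clicks, flips one bit, and derives an inequality between two payment integrals. We borrow this construction. What we add is that the difference has an exact value, which gives weak separation as well. Successive bit flips also appear in the sufficiency proof of [4], where they follow the run at the lower bid.

Devanur and Kakade [6] independently identified the obstacle of unobserved clicks and proved a $T^{2/3}$ lower bound on lost revenue. As we recall it, their argument treats payments as polynomials in the click bits. Taking a difference in one bit is a related idea.

Das Sarma, Gujar and Narahari [5] treat several ad slots. They state weak separation as an inclusion between sets of influential bits, and note that it supplies the information needed at lower bids. This anticipates one direction of Lemma 3.1. Their necessity proof uses a minimal counterexample and refers to [4] for details. For randomized mechanisms, Babaioff, Kleinberg and Slivkins [3] show how to avoid the obstacle.

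Critical-bid pricing is standard. Section 4 uses the relative entropy method of Auer et al. [2] on essentially the instances of [4]. Slivkins [8, Chapter 2] presents related lower bounds for non-adaptive exploration.

### 1.3 Map of the paper

Section 2 fixes the model. Section 3 proves Theorem 1.1 and then treats scale-free IIA rules. Section 4 proves the regret bounds, and Section 5 records a remaining question.

## 2 Definitions and preliminaries

**Runs.** There are $k\ge2$ agents and $T$ rounds. Agent $i$ has a value $v_i>0$ per click and submits a bid $b_i>0$. A *click realization* $\rho$ consists of bits $\rho_i(t)$, which say whether $i$ is clicked if shown in round $t$.

A deterministic allocation rule selects an agent $j=\mathcal A(b;\rho;t)$ in round $t$ and then *reads* the bit $\rho_j(t)$. The selection depends only on $b$ and the bits read earlier. We call this execution the *run* $(b,\rho)$. We write $\mathcal A_i(b;\rho;t)$ for the indicator that $i$ is selected.

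A function $F$ of the realization is *observable at $b$* if $F(\sigma)=F(\rho)$ whenever $\sigma$ agrees with $\rho$ on the bits read by the run $(b,\rho)$.

**Observation 2.1.** *$F$ is observable at $b$ if and only if, for every $\rho$, flipping a single bit not read by the run $(b,\rho)$ preserves $F(\rho)$.*

*Proof.* Such a flip leaves the run unchanged, so the unread bits stay unread. They can therefore be flipped one after another. ∎

**Mechanisms.** A mechanism consists of $\mathcal A$ and payments $\mathcal P_i(b;\rho)$ such that each $\mathcal P_i(b;\cdot)$ is observable at $b$. An agent's utility is her value times her number of clicks, minus her payment. The mechanism is *truthful* if bidding $v_i$ maximizes this utility for all $i,v_i,b_{-i},\rho$. It is *normalized* if $\mathcal P_i(b;\rho)\to0$ as $b_i\to0$, for all $i,b_{-i},\rho$.

**Structural properties.** Round $s$ *influences* agent $i$ at $(b,\rho)$ if flipping the bit read in round $s$ changes $\mathcal A_i(b;\rho;t)$ for some $t>s$. The rule $\mathcal A$ is:

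- *pointwise monotone* if $\mathcal A_i(b;\rho;t)$ is always non-decreasing in $b_i$;
- *weakly separated* if, whenever round $s$ influences $i$ at $(b,\rho)$, raising $b_i$ does not change $\mathcal A(b;\rho;s)$;
- *exploration-separated* if, whenever round $s$ influences some agent at $(b,\rho)$, the function $\mathcal A(\cdot\,;\rho;s)$ is constant;
- *scale-free* if multiplying all bids by a positive constant changes no selection;
- *IIA* if changing one agent's bid never moves a round between two other agents.

**Non-degeneracy.** Take any $b$, $\rho$, agent $i$ and rounds $s\le t$. Let $\rho'$ be $\rho$ with the bit read in round $s$ flipped. The rule is *non-degenerate* if $b_i$ always lies in an interval of positive length on which the functions

$$x\mapsto\mathcal A_i(x,b_{-i};\varphi;r),\qquad \varphi\in\{\rho,\rho'\},\quad r\in\{s,t\},$$

are constant. The bid $b_i$ may be an endpoint of the interval.

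*Remark.* This is the form of the assumption used in the proof in [4, Section 3.4], which applies it to the influenced agent. The definition printed in [4, Section 2] mentions only the agent selected in round $s$. Under that narrower wording the theorem would be false, as the following example shows.

Let $k=T=2$. Agent 1 gets round 1 exactly when $b_1\ge2$. She gets round 2 exactly when $b_1>1$, or $b_1=1$ and $\rho_2(1)=1$. She pays 2 for a click in round 1 and 1 for a click in round 2, and agent 2 pays nothing. This mechanism is normalized and truthful, and the interval $[b_i,b_i+1]$ satisfies the narrower condition. Yet at $b_1=1$, round 1 influences agent 1, who can take that round by bidding 2.

## 3 Truthfulness characterization

Each condition in Theorem 1.1 concerns one agent with the other bids held fixed. So in Sections 3.1–3.3 we fix arbitrary $i$ and $b_{-i}$, and identify the profile $(x,b_{-i})$ with the number $x$. Write

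$$a_t(x,\rho)=\mathcal A_i(x,b_{-i};\rho;t),\qquad C(x,\rho)=\sum_{t=1}^T\rho_i(t)\,a_t(x,\rho).$$

### 3.1 Weak separation as observability

**Lemma 3.1.** *Weak separation holds for $i$ and $b_{-i}$ if and only if $a_t(x,\cdot)$ is observable at $y$ for all $t$ and all $x\le y$.*

*Proof.* Flipping $\rho_j(s)$ changes some $a_t(x,\rho)$ exactly when the run $(x,\rho)$ selects $j$ in round $s$ and that round influences $i$. Weak separation says that in this case every run $(y,\rho)$ with $y\ge x$ also selects $j$ in round $s$, that is, reads $\rho_j(s)$. Equivalently, flipping a bit not read by $(y,\rho)$ changes no $a_t(x,\rho)$ with $x\le y$. Now apply Observation 2.1. ∎

### 3.2 The "if" direction of Theorem 1.1

Let $\mathcal A$ be pointwise monotone and weakly separated. If agent $i$ receives a click in round $t$, charge her

$$\theta_t(\rho)=\inf\{x>0: a_t(x,\rho)=1\}.$$

This price does not depend on her bid. By monotonicity, she gets round $t$ if she bids above the price and does not get it if she bids below. Bidding her value therefore maximizes her utility in every round.

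If she bids $y$ and receives a click in round $t$, the infimum can be restricted to $x\le y$. Hence her payment is observable at $y$, by Lemma 3.1. It lies in $[0,Ty]$, so the mechanism is normalized. ∎

### 3.3 The "only if" direction of Theorem 1.1

Let $(\mathcal A,\mathcal P)$ be normalized and truthful, with $\mathcal A$ non-degenerate. The truthful utility $U(y,\rho)=y\,C(y,\rho)-\mathcal P_i(y;\rho)$ is observable at $y$. It satisfies the payment identity [1, 7]

$$U(y,\rho)=\int_0^y C(x,\rho)\,dx .$$

Indeed, for $x<y$ truthfulness gives $(y-x)C(x,\rho)\le U(y,\rho)-U(x,\rho)\le(y-x)C(y,\rho)$. So $C(\cdot,\rho)$ is non-decreasing, and the identity follows by summing over fine partitions and using $U(0^+,\rho)=0$.

**Isolating a round.** Fix $t$. Let $\rho^0$ be $\rho$ with all bits of rounds $t,\dots,T$ set to zero. Let $\rho^1$ be $\rho^0$ with agent $i$'s bit in round $t$ set to one. At every bid, the realizations $\rho,\rho^0,\rho^1$ give the same selections through round $t$. Thus $a_t(x,\rho)=C(x,\rho^1)-C(x,\rho^0)$, and

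$$\boxed{\ \int_0^y a_t(x,\rho)\,dx=U(y,\rho^1)-U(y,\rho^0).\ }\tag{3.1}$$

**Pointwise monotonicity.** Suppose $a_t(y,\rho)=0$. Then the run $(y,\rho^0)$ does not read the one bit in which $\rho^0$ and $\rho^1$ differ, so the integral in (3.1) is zero. If $a_t(x,\rho)=1$ for some $x<y$, non-degeneracy would make it positive. Hence $a_t(\cdot,\rho)$ is non-decreasing.

**Weak separation.** Let $\sigma$ be $\rho$ with one bit flipped that the run $(y,\rho)$ does not read. For $c\in\{0,1\}$, either $\sigma^c=\rho^c$, or they differ only in that bit. In the latter case the bit precedes round $t$, so the run $(y,\rho^c)$ does not read it. Either way $U(y,\sigma^c)=U(y,\rho^c)$.

By (3.1), the functions $a_t(\cdot,\rho)$ and $a_t(\cdot,\sigma)$ have the same integral over $(0,y)$. Both are non-decreasing and $\{0,1\}$-valued, so they differ at no more than one point of $(0,y)$. If they differed at a point $x<y$, the run $(x,\rho)$ would read the flipped bit before round $t$. Non-degeneracy would then make them differ on an interval of positive length containing $x$, which is impossible.

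So they agree on $(0,y)$. They also agree at $y$, where the bit is unread. Observation 2.1 and Lemma 3.1 give weak separation. This completes the proof of Theorem 1.1. ∎

### 3.4 Scale-free and IIA allocation rules

The next result includes the two-agent characterization of [4], since IIA is vacuous for $k=2$.

**Theorem 3.2.** *A non-degenerate, scale-free, IIA deterministic rule is part of a normalized truthful mechanism if and only if it is pointwise monotone and exploration-separated.*

*Proof.* Exploration separation implies weak separation by definition. By Theorem 1.1, it suffices to prove the converse when the rule is pointwise monotone. Each function $h=\mathcal A(\cdot\,;\rho;t)$ then has two properties.

- **(R)** Raising an agent's bid either keeps the winner or makes that agent the winner. This is monotonicity together with IIA.
- **(W)** If $h(c)=j$ and $c'_j/c_j\ge c'_m/c_m$ for all $m$, then $h(c')=j$. To see this, rescale $c$ so that $c_j=c'_j$, and lower the other bids one at a time. By (R), lowering a loser's bid keeps the winner.

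Suppose round $s$ influences some agent at $(b,\rho)$. Let $\rho'$ be $\rho$ with the bit read in that round flipped. Choose $t>s$ such that $g=\mathcal A(\cdot\,;\rho;t)$ and $g'=\mathcal A(\cdot\,;\rho';t)$ take distinct values $j$ and $j'$ at $b$.

Assume for a contradiction that an agent $i\ne\mathcal A(b;\rho;s)$ wins round $s$ under $\rho$ at some profile. By (W), she can win it from any profile by bidding high enough. The flipped bit is then unread, so $g$ and $g'$ agree there. Wherever $g$ and $g'$ disagree, the bit is read and $i$ can change round $s$ by raising her bid. Weak separation therefore gives

$$g(c)=i\iff g'(c)=i\qquad\text{for all }c.\tag{3.2}$$

In particular $i\notin\{j,j'\}$, which already settles the case $k=2$.

By non-degeneracy for agent $j$ and IIA, $(g,g')=(j,j')$ on an interval of bids of $j$. After moving $b_j$ within this interval, we may assume that this holds at both $b$ and $\tilde b=(\lambda b_j,b_{-j})$, for some $\lambda>1$. Let $b^{(n)}$ and $\tilde b^{(n)}$ be these profiles with $i$'s bid multiplied by $\lambda^n$, for $n\ge0$. By (R) and (3.2), the pair $(g,g')$ equals $(j,j')$ or $(i,i)$ at each of them. Hence

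$$g(b^{(n)})=j\ \overset{\rm(W)}{\Longrightarrow}\ g(\tilde b^{(n+1)})=j\ \Longrightarrow\ g'(\tilde b^{(n+1)})=j'\ \overset{\rm(W)}{\Longrightarrow}\ g'(b^{(n+1)})=j'\ \Longrightarrow\ g(b^{(n+1)})=j.$$

So $g$ and $g'$ disagree at every $b^{(n)}$. But they agree once $i$'s bid is high enough, a contradiction. ∎

## 4 Lower bounds on regret

Now let the bits be independent with $\mathbb E\,\rho_i(t)=\mu_i$, and let the agents bid their values $v_i\in(0,1]$. *Regret* is $T\max_i\mu_iv_i$ minus the expected total value of the clicks obtained. Let $R$ be its supremum over all instances. Let $R_\delta$ be its supremum over the instances in which the two largest products $\mu_iv_i$ differ by $\delta\max_iv_i$.

**Theorem 4.1.** *For every exploration-separated deterministic rule and every $\delta\in(0,\frac14]$,*

$$R^2\,(k+4R_\delta/\delta)\ \ge\ kT^2/256.\tag{4.1}$$

Both bounds of [4] follow. Taking $\delta=\frac14$ and using $R_\delta\le R$ gives $R=\Omega(k^{1/3}T^{2/3})$ for $k\le T$. (Some such restriction is necessary, as $R\le T$.) If $R=O(T^\gamma)$ with $\gamma<1$, then (4.1) gives $R_\delta=\Omega(\delta\,T^{2(1-\gamma)})$, without the arbitrarily small loss in the exponent in [4].

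*Proof.* Let $E(\rho)$ be the set of pairs $(j,t)$ such that $\mathcal A(b;\rho;t)=j$ for every $b$. By exploration separation, flipping a bit outside $E(\rho)$ changes no selection at any bid profile, and so preserves $E(\rho)$. Let $Z(\rho)$ record $E(\rho)$ and the bits on it. Repeated flips show that $Z$ determines all selections, and that $Z(\sigma)=Z(\rho)$ exactly when $\sigma$ agrees with $\rho$ on $E(\rho)$.

Let $\mathbb P_0$ be the law with all $\mu_j=\frac12$. Let $n_i$ be the expected number of pairs $(i,t)$ in $E$ under $\mathbb P_0$, and put $n=\sum_in_i$.

*The cost of exploring.* Give value 1 to an agent $i$ with the smallest $n_i$, and value $1-2\delta$ to the others. Under $\mathbb P_0$ this instance has gap $\delta$, so

$$R_\delta\ge\delta(n-n_i)\ge\delta n/2.\tag{4.2}$$

*The cost of not exploring.* Let $\mathbb P_i$ be obtained from $\mathbb P_0$ by raising $\mu_i$ to $\frac12+\varepsilon$, where $0<\varepsilon\le\frac14$. Under either law, the probability of a value of $Z$ is the product of the probabilities of its recorded bits. The event $(i,t)\in E$ depends only on earlier rounds, so it is independent of $\rho_i(t)$. The relative entropy between the two laws of $Z$ is therefore

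$$D(\mathbb P_0^Z\,\|\,\mathbb P_i^Z)=-\tfrac12\,n_i\ln(1-4\varepsilon^2)\le4\varepsilon^2n_i.$$

Pinsker's inequality bounds total variation distance by $\sqrt{D/2}$, here by $\varepsilon\sqrt{2n_i}$. Set all values to 1. The number $T_i$ of rounds given to $i$ is a function of $Z$ with values in $[0,T]$, so

$$R\ge\varepsilon\,(T-\mathbb E_iT_i)\ge\varepsilon\left(T-\mathbb E_0T_i-T\varepsilon\sqrt{2n_i}\right).$$

Average over $i$, using $\sum_iT_i=T$, $k\ge2$ and concavity of the square root. This gives $R\ge\varepsilon T\big(\frac12-\varepsilon\sqrt{2n/k}\big)$. With $\varepsilon=\frac14(1+2n/k)^{-1/2}$ we get $R\ge\varepsilon T/4$, that is, $R^2(k+2n)\ge kT^2/256$. Combining this with (4.2) proves (4.1). ∎

## 5 Open questions

For more than two agents, our route from truthfulness to regret still passes through IIA. Babaioff, Sharma and Slivkins ask whether weak separation alone forces a comparable bound, and we do not resolve this. By Lemma 3.1, the question concerns rules in which every run reveals each agent's allocation at all of her lower bids.

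## References

[1] A. Archer and É. Tardos. Truthful mechanisms for one-parameter agents. *IEEE FOCS*, 2001.

[2] P. Auer, N. Cesa-Bianchi, Y. Freund and R. E. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.* 32(1):48–77, 2002.

[3] M. Babaioff, R. D. Kleinberg and A. Slivkins. Truthful mechanisms with implicit payment computation. *ACM EC*, 2010. arXiv:1004.3630.

[4] M. Babaioff, Y. Sharma and A. Slivkins. Characterizing truthful multi-armed bandit mechanisms. *SIAM J. Comput.* 43(1):194–230, 2014. arXiv:0812.2291. Section numbers refer to the May 2013 version.

[5] A. Das Sarma, S. Gujar and Y. Narahari. Multi-armed bandit mechanisms for multi-slot sponsored search auctions. arXiv:1001.1414, 2010.

[6] N. R. Devanur and S. M. Kakade. The price of truthfulness for pay-per-click auctions. *ACM EC*, 2009.

[7] R. B. Myerson. Optimal auction design. *Math. Oper. Res.* 6(1):58–73, 1981.

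[8] A. Slivkins. Introduction to multi-armed bandits. *Foundations and Trends in Machine Learning* 12, 2019. arXiv:1904.07272.
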